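\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}[prp]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DM}{\overline{\mathcal M}}
\newcommand{\fM}{\overline{\mathfrak M}}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\tU}{\widetilde{\mathcal U}}
\newcommand{\bs}{\mathbf s}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\nd}{\mathrm d}
\newcommand{\dbar}{\bar\partial}
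\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Hollow Hypersurfaces and the Gysin Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A theorem of Tehrani and Zinger identifies the Gromov-Witten invariants of a compact
symplectic manifold with its invariants relative to a hollow hypersurface, outside of an
explicit range of dimensions and genera. We give a short proof of the full theorem.
The case-by-case analysis of perturbed moduli spaces is replaced by one divisibility
statement, which follows from Stokes' Theorem and the Gysin sequence.
The exceptional range then comes out of a degree count.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

A holomorphic curve of degree~$A$ in a compact symplectic manifold $(X,\omega)$ is
expected to cross a \textsf{symplectic hypersurface}~$V$ (a closed symplectic submanifold
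of real codimension~2) transversely, at $A\cdot V$ points.
This suggests that the Gromov-Witten invariants of~$X$ and those of~$(X,V)$ with simple
contacts differ only by the factor $(A\cdot V)!$, provided no component of a curve can
sink into~$V$. Constant components can always do so, however.
Tehrani and Zinger~\cite{TZ} determined the dimensions and genera in which such components
are harmless; see Theorem~\ref{main_thm}. The purpose of this note is to simplify the
proof of their theorem.

Throughout, $\dim_{\mathbb R}X=2n$ and cohomology is taken with $\Q$-coefficients.
Let $\DM_{g,k}$ be the Deligne-Mumford space, understood to be a point if $2g+k<3$.
For $A\in H_2(X;\Z)$, let $\fM_{g,k}(X,A)$ be the space of stable maps to~$X$ of genus~$g$
and degree~$A$ with $k$ marked points.
For a tuple~$\bs$ of positive integers, of length $\ell(\bs)$ and with sum $|\bs|=A\cdot V$,
let $\fM^V_{g,k;\bs}(X,A)$ be the space of stable relative maps, whose $\ell(\bs)$
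additional marked points have contact orders~$\bs$ with~$V$.
Its complex virtual dimension is
\begin{equation}\label{dim_e}
\langle c_1(X),A\rangle+(n-3)(1-g)+k+\ell(\bs)-|\bs|;
\end{equation}
dropping the last two terms gives that of $\fM_{g,k}(X,A)$.
Both spaces have a stabilization map~$\st$ to~$\DM_{g,k}$ and evaluation maps
$\ev_1,\ldots,\ev_k$ to~$X$.
For $\kappa\in H^*(\DM_{g,k})$ and $\alpha=\alpha_1\otimes\ldots\otimes\alpha_k$ in
$H^*(X)^{\otimes k}$, the integrals of $\st^*\kappa\prod_i\ev_i^*\alpha_i$ over the two
virtual classes are the \textsf{absolute} and \textsf{relative GW-invariants}
$$\GW^X_{g,A}(\kappa;\alpha)\qquad\hbox{and}\qquad \GW^{X,V}_{g,A;\bs}(\kappa;\alpha).$$
They extend linearly to all~$\alpha$. We write $\one_\ell$ for the tuple of $\ell$ ones.

\begin{dfn}[{\cite[Definition~1]{TZ}}]\label{hollow_dfn}
A symplectic hypersurface $V\subset X$ is \textsf{$(g,A)$-hollow} if it carries an
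$\omega$-tame almost complex structure~$J_V$ with the following property.
No non-constant $J_V$-holomorphic map to~$V$ from a closed connected Riemann surface of
genus at most~$g$ has area less than~$\omega(A)$ or represents~$A$ in~$X$.
\end{dfn}

\begin{thm}[{\cite[Theorem~1]{TZ}}]\label{main_thm}
Let $V$ be a $(g,A)$-hollow symplectic hypersurface in a compact symplectic
$2n$-manifold~$(X,\omega)$, with $A\cdot V\ge0$.
Let $k\ge0$, $\kappa\in H^*(\DM_{g,k})$, and $\alpha\in H^*(X)^{\otimes k}$. Then
\begin{equation}\label{main_e}
\GW^X_{g,A}(\kappa;\alpha)=\frac1{(A\cdot V)!}\,\GW^{X,V}_{g,A;\one_{A\cdot V}}(\kappa;\alpha)
\end{equation}
under either of the following assumptions:
\begin{enumerate}[label=\textnormal{(\alph*)},topsep=0pt,itemsep=0pt]
\item\label{a_it} $(g,A)\neq(1,0)$ and $(n-5)g(g-1)\ge0$;
\item\label{b_it} $\kappa=1$, $A\neq0$, and either $g=2$ or $n\neq4$.
\end{enumerate}
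\end{thm}

The symplectic sum formula expresses the difference between the two sides
of~\eqref{main_e} through counts of genus~$h$ curves covering a fiber of a $\PP^1$-bundle
over~$V$ with some degree~$d$.
These counts are encoded by a cohomology class~$\gamma$ on the product of~$V$ with a moduli
space of curves. If $\E$ is the Hodge bundle, a unit vector in $\E^*\otimes TV$ determines
a perturbed Cauchy-Riemann equation which, by Stokes' Theorem, has no solutions over the
base point of that vector.
Thus $\gamma$ vanishes on the sphere bundle of $\E^*\otimes TV$, and so
$$\gamma=e(\E^*\otimes TV)\,\xi \qquad\hbox{with}\qquad \deg\xi=2(h-1-d);$$
see Proposition~\ref{div_prp}. All of the numerical conditions in Theorem~\ref{main_thm}
can be read off from this factorization.

\begin{rmk}\label{comp_rmk}
There are two proofs of Theorem~\ref{main_thm} in \cite[Section~3]{TZ}.
One compares the moduli spaces directly. The other uses the symplectic sum formula in the
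manner of \cite{MP,HLR}.
Each studies the solutions of a generically perturbed equation, with separate arguments for
genus~1 components, for $n\ge5$, for $n\le2$, for $n=3$, and for $(n,g)=(4,2)$.
From the second proof we take the reduction in Section~\ref{red_subs}, the idea of lifting
perturbations from~$V$, and the use of the relation $\lambda_h^2=0$.
Sections~\ref{div_subs} and~\ref{count_subs} replace the five arguments just listed.
The only perturbed moduli space examined there is empty, so we need no generic
choices, no description of strata or fibers of moduli spaces, and no obstruction bundle
analysis.
\end{rmk}

\begin{rmk}\label{credit_rmk}
The bundle $\E^*\otimes TV$ is the familiar obstruction bundle of constant maps~\cite{KM}.
For projective targets, Proposition~\ref{div_prp} also follows from the comparison of two
obstruction theories by Maulik and Pandharipande \cite[Section~1.2]{MP};
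see also \cite[Section~2]{Du}. Our argument does not use this comparison or a fiberwise
virtual class.
Letting the equation vary over a compact manifold is the standard device of parametrized
GW-theory \cite{Ruan,LO}.
A version of Theorem~\ref{main_thm}\ref{a_it} for sufficiently positive hypersurfaces appears in
the revised version of~\cite{IPvfc}, and an algebraic analogue for exceptional divisors
in~\cite{LY}.
\end{rmk}

\begin{rmk}\label{found_rmk}
As in~\cite{TZ}, we take as given the construction of the relative virtual class, with the
cobordism argument for its invariance, and the symplectic sum formula.
The analysis underlying them in the symplectic category is examined in~\cite{TZsum};
this note adds nothing to it.
\end{rmk}

Section~\ref{review_sec} states the general facts about GW-invariants that we use.
Theorem~\ref{main_thm} is proved in Section~\ref{pf_sec}.

\section{Review of relative GW-invariants}
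\label{review_sec}

Let $N$ be the normal bundle of~$V$ in~$X$, with a fixed Hermitian connection, and let
$$\pi\colon P=\PP(N\oplus\C)\lra V,\qquad V_\infty=\PP(N\oplus0)\subset P.$$
We denote the fiber class by~$F$. If $V$ is disconnected, it is understood that we sum over
the fiber classes of its components.
The connection lifts each $\omega$-tame almost complex structure on~$V$ to a
$\C^*$-invariant one on~$P$ for which $\pi$ is holomorphic.
Any compact family of such lifts is tamed by the standard symplectic form on~$P$, once the
fibers are given small enough area.

\subsection{The symplectic sum formula}
\label{sum_subs}

The manifold~$X$ is the symplectic sum of~$X$ and~$P$ along $V=V_\infty$.
Let $q\colon X\cup_VP\lra X$ be the identity on~$X$ and~$\pi$ on~$P$.
Consider connected bipartite graphs~$\Gamma$, with \textsf{$X$-vertices} and
\textsf{$P$-vertices}, whose edges are numbered $1,\ldots,\ell$ and have weights
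$s_1,\ldots,s_\ell\in\Z^+$, for some $\ell\ge0$.
Each vertex~$v$ is given a genus~$g_v$, a degree~$A_v$ in~$X$ or in~$P$, and a share of the
$k$ marked points. We require that
$$b_1(\Gamma)+\sum_vg_v=g,\qquad \sum_vq_*A_v=A,$$
and that the weights of the edges at~$v$ add up to the intersection number of~$A_v$
with~$V$ or~$V_\infty$.
A vertex~$v$ thus determines a space~$\fM_v$ of relative maps to $(X,V)$ or
$(P,V_\infty)$, with one contact point for each of its edges.

The symplectic sum formula \cite{LR,IPsum,Li}, in the form used in
\cite[Section~3.2]{TZ}, states that
\begin{equation}\label{sum_e}
\GW^X_{g,A}(\kappa;\alpha)=\sum_\Gamma\frac{s_1\cdots s_\ell}{\ell!}
\bigg\langle\st_\Gamma^*\kappa\prod_{i=1}^k\ev_i^*q^*\alpha_i
\prod_{j=1}^{\ell}\Delta_j,\ \prod_v[\fM_v]^{\vir}\bigg\rangle.
\end{equation}
The sum is over the isomorphism classes of such graphs.
The class~$\Delta_j$ is the pull-back of the Poincar\'e dual of the diagonal in~$V^2$ by
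the evaluations at the two ends of the $j$-th edge.
The map~$\st_\Gamma$ is the product of the stabilization maps of the vertices, with the
contact points retained, followed by the gluing map to~$\DM_{g,k}$.

\subsection{Invariants in the fiber classes}
\label{fiber_subs}

Fix $h,r,d\ge0$ and a tuple~$\bs$ with $|\bs|=d$ such that the total number
$m=r+\ell(\bs)$ of marked points is positive.
If $h=0$, let $\tM=\DM_{0,m}$.
If $h\ge1$, let $\tM$ be a projective manifold which is a finite branched cover of the
orbifold~$\DM_{h,m}$; see \cite{Lo,BP}.
In the latter case, let $\tU\lra\tM$ be the pull-back of the universal curve, $\Sigma_b$ be
its fiber over~$b$, and $\tU^*\subset\tU$ be the complement of the nodes and the marked
points. Put
$$B=\tM\times V.$$

By a \textsf{parameter} we mean a pair $(J,\nu)$, where $J$ is an $\omega$-tame almost
complex structure on~$V$ and $\nu$ is a compactly supported section of
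$(T^*\tU^*)^{0,1}\otimes_{\C}(TV,J)$ over $\tU^*\times V$; if $h=0$, we take $\nu=0$.
The lift of~$J$ and the horizontal lift of~$\nu$ are $\C^*$-invariant and form an admissible
pair for the relative invariants of $(P,V_\infty)$; see \cite[Sections~2,\,3.2]{TZ}.
Let $\fM(J,\nu)$ be the corresponding perturbed version of
$\fM^{V_\infty}_{h,r;\bs}(P,dF)$, as in \cite{RT,IPrel}.

We use only the following features of an element~$u$ of $\fM(J,\nu)$.
Its domain~$\Sigma$ comes with a point $b\in\tM$ and, if $h\ge1$, with a map
$\rho\colon\Sigma\lra\Sigma_b$ contracting the unstable spheres.
The projection $\bar u\colon\Sigma\lra V$ of~$u$ has degree~0 and satisfies
\begin{equation}\label{CR_e}
\dbar_J\bar u=\nu(\rho,\bar u)\circ\nd\rho,
\end{equation}
with the right-hand side read as~0 if $h=0$.
We set $\varphi(u)=(b,\bar u(z_1))\in B$, where $z_1$ is the first of the $m$ marked points.

Let $\gamma\in H^*(B)$ be the Poincar\'e dual of $\varphi_*[\fM(J_V,0)]^{\vir}$, divided by
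the degree of~$\tM$ over~$\DM_{h,m}$.
If $\nu=0$, then $\bar u$ is constant. Therefore, the relative invariant with
an insertion $\kappa'\in H^*(\DM_{h,m})$, and with classes pulled back from~$V$ at the $m$
marked points, equals
\begin{equation}\label{vertex_e}
\big\langle(\kappa'\otimes\beta)\,\gamma,[B]\big\rangle,
\end{equation}
where $\beta\in H^*(V)$ is the product of these classes.
Since $\langle c_1(P),F\rangle=2$, the dimension~\eqref{dim_e} is $d+m+(n-3)(1-h)$ in this
case. Subtracting it from $\dim_{\C}B$, we find that
\begin{equation}\label{deg_e}
\frac12\deg\gamma=\begin{cases}
nh-1-d,&\hbox{if }2h+m\ge3;\\
2-d-m,&\hbox{if }h=0,~m\le2.
\end{cases}
\end{equation}

The next lemma is the usual principle that an invariant vanishes if there are no curves to
count, with the parameter allowed to depend on the point of the constraint.

\begin{lmm}\label{empty_lmm}
Let $p\colon S\lra B$ be a smooth map from a closed manifold and
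$(J_\zeta,\nu_\zeta)_{\zeta\in S}$ be a smooth family of parameters.
If there are no $\zeta\in S$ and $u\in\fM(J_\zeta,\nu_\zeta)$ with $\varphi(u)=p(\zeta)$,
then $p^*\gamma=0$.
\end{lmm}

\begin{proof}
The rational homology of~$S$ is spanned by smooth images of closed oriented
manifolds~\cite{Thom}. After pulling the family back to such a manifold, it suffices to show
that $\langle p^*\gamma,[S]\rangle=0$ when $S$ is oriented and $\dim S=\deg\gamma$.
The space of parameters is contractible, so there is a smooth homotopy
$(J_{t,\zeta},\nu_{t,\zeta})$ from the constant family $(J_V,0)$ to the given one.
The space
$$\big\{(t,\zeta,u)\colon~t\in[0,1],~\zeta\in S,~
u\in\fM(J_{t,\zeta},\nu_{t,\zeta}),~\varphi(u)=p(\zeta)\big\}$$
is a compact oriented virtual cobordism of real dimension~1.
Its charts are obtained as in the proof that GW-invariants are independent of $(J,\nu)$,
with $[0,1]\times S$ in place of $[0,1]$ and with the finite-dimensional equation
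$\varphi(u)=p(\zeta)$ adjoined. Its two ends thus have the same virtual count; see
\cite[Sections~4,\,14]{FOOO} for fiber products and one-dimensional cobordisms of Kuranishi
spaces.
The end at $t=0$ is $S\times_B\fM(J_V,0)$, whose count is the intersection number of
$p_*[S]$ with $\varphi_*[\fM(J_V,0)]^{\vir}$. The end at $t=1$ is empty.
\end{proof}

\section{Proof of Theorem~\ref{main_thm}}
\label{pf_sec}

If $A=0$ and $k=0$, then \ref{a_it} applies. Either $g=0$ and both moduli spaces are empty,
or $g\ge2$, $n\ge5$, and both have negative virtual dimension.
We may thus assume that $(A,k)\neq(0,0)$.
We show that, for $(g,A)\neq(1,0)$, a failure of~\eqref{main_e} forces $g\ge2$ and $n\le4$,
and that it forces $g\ge3$ and $n=4$ if $\kappa=1$ and $A\neq0$.

\subsection{Reduction to the fiber classes}
\label{red_subs}

We compute~\eqref{sum_e} with an $\omega$-tame structure on~$X$ and with the lift to~$P$ of
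the structure~$J_V$ of Definition~\ref{hollow_dfn}.
Suppose $\Gamma$ contributes to the sum. Choose an element of each~$\fM_v$ and project it
to~$X$. The irreducible components of the resulting maps have genus at most~$g$, their degrees
add up to~$A$, and the non-constant ones have positive area.
Thus each non-constant component either has area less than~$\omega(A)$ or represents~$A$.
By Definition~\ref{hollow_dfn}, it cannot come from a $P$-vertex.

Every $P$-vertex therefore has degree~$dF$ for some $d\ge0$.
If $d=0$, this vertex has no edges and is all of~$\Gamma$.
Denoting its genus by~$h$ and the number of its marked points and edges by~$m$, we obtain
\begin{equation}\label{d0_e}
d=0\qquad\Longrightarrow\qquad A=0,\quad h=g,\quad m=k.
\end{equation}
In particular, $m\ge1$ in all cases, and Section~\ref{fiber_subs} assigns a class~$\gamma$
to the vertex.
By the K\"unneth formula, the contribution of~$\Gamma$ is a sum of terms each containing
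a factor~\eqref{vertex_e} for this vertex, with $\kappa'=1$ if $\kappa=1$.
Hence $\gamma\neq0$.

If $h=0$, then $m\le2$ and $d+m\le2$ by~\eqref{deg_e}, while $d\ge1$ by stability.
Thus $d=m=1$, i.e.~the vertex has one edge, of weight~1, and no other marked points.
Its moduli space consists of the fibers of~$P$, which are regular, and so $\gamma=1\in H^0(V)$.
If all $P$-vertices are of this kind, then $\Gamma$ has a single $X$-vertex, of genus~$g$ and
degree~$A$, with $A\cdot V$ edges.
The contribution of this graph is the right-hand side of~\eqref{main_e}.
We conclude that
\begin{enumerate}[label=$(*)$,topsep=0pt]
\item\label{star_it} \emph{if \eqref{main_e} fails, then some graph has a $P$-vertex of
degree~$dF$ and genus $1\le h\le g$ for which a number~\eqref{vertex_e} is nonzero, with
$\kappa'=1$ if $\kappa=1$.}
\end{enumerate}

\subsection{Divisibility by the Euler class}
\label{div_subs}

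We continue with the notation of Section~\ref{fiber_subs} and suppose that $h\ge1$.
The Hodge bundle $\E\lra\tM$ has rank~$h$. Its fiber~$\E_b$ consists of the 1-forms
on~$\Sigma_b$ that are holomorphic away from the nodes and have at most simple poles, with
opposite residues, on the two branches of each node. Let
$$E=\E^*\otimes_{\C}TV\lra B,\qquad E_{(b,x)}=\mathrm{Hom}_{\C}(\E_b,T_xV),$$
where $TV$ carries the complex structure~$J_V$. The rank of~$E$ is $(n-1)h$.

\begin{prp}\label{div_prp}
If $h\ge1$, then $\gamma=e(E)\,\xi$ for some $\xi\in H^{2(h-1-d)}(B)$.
\end{prp}

\begin{proof}
The degree of~$\xi$ is dictated by~\eqref{deg_e}. If $n=1$, then $e(E)=1$ and there is
nothing to prove. Otherwise, let $p\colon S\lra B$ be the unit sphere bundle of~$E$.
By the Gysin sequence, the kernel of~$p^*$ consists of the multiples of~$e(E)$.
It is thus enough to construct a family of parameters as in Lemma~\ref{empty_lmm}.

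A compactly supported $(0,1)$-form~$\theta$ on~$\tU^*$ defines a section of~$\E^*$ by
$\eta\mapsto\int_{\Sigma_b}\eta\wedge\theta$.
No nonzero $\eta\in\E_b$ is annihilated by all such sections, so they span every fiber
of~$\E^*$. Since $\tM$ is compact, a finite-dimensional space~$W$ of such forms already does so.
Choose a right inverse of the bundle surjection $\tM\times W\lra\E^*$ and tensor it with~$TV$.
This assigns to each $\zeta\in E_{(b,x)}$ a form $\theta_\zeta\in W\otimes_{\C}T_xV$,
depending smoothly on~$\zeta$, such that
\begin{equation}\label{theta_e}
\int_{\Sigma_b}\eta\wedge\theta_\zeta=\zeta(\eta)\qquad\forall~\eta\in\E_b.
\end{equation}

Fix a metric on~$V$ and identify small balls $D_x(\delta)$ around $x\in V$ with balls
in~$T_xV$ by the exponential map. If $\delta$ is small enough, the constant complex
structure of~$T_xV$ is $\omega$-tame on $D_x(4\delta)$ for every~$x$.
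The tame complex structures on a symplectic vector space form a contractible manifold.
Hence there is a smooth family $(J_x)_{x\in V}$ of $\omega$-tame almost complex structures
on~$V$ such that $J_x$ is this constant structure on~$D_x(3\delta)$.
Let $\chi_x$ be a smooth family of functions equal to~1 on $D_x(\delta)$ and to~0 outside
of~$D_x(2\delta)$. Viewing the elements of~$T_xV$ as constant vector fields on $D_x(3\delta)$,
we obtain for each $\epsilon>0$ a family of parameters
$$(J_\zeta,\nu_\zeta)=\big(J_x,\,\epsilon\chi_x\theta_\zeta\big),
\qquad\zeta\in S,\quad p(\zeta)=(b,x).$$

If $\epsilon$ is sufficiently small, the image of~$\bar u$ has diameter less than~$\delta$
for all $\zeta\in S$ and $u\in\fM(J_\zeta,\nu_\zeta)$.
Otherwise, Gromov's Compactness Theorem applied with $\epsilon\to0$ would produce a
non-constant map to~$V$ of degree~0 which is holomorphic for one of the tame
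structures~$J_x$. We fix such an~$\epsilon$.

Suppose $u\in\fM(J_\zeta,\nu_\zeta)$ and $\varphi(u)=p(\zeta)=(b,x)$.
The image of~$\bar u$ then lies in $D_x(\delta)\subset T_xV$, where \eqref{CR_e} is the
linear equation $\dbar\bar u=\epsilon\rho^*\theta_\zeta$.
On the spheres contracted by~$\rho$, the function~$\bar u$ is holomorphic and thus constant.
It therefore descends to a continuous function
$$f\colon\Sigma_b\lra T_xV\qquad\hbox{with}\qquad\dbar f=\epsilon\,\theta_\zeta|_{\Sigma_b}\,;$$
in particular, $f$ is holomorphic near the nodes.
By~\eqref{theta_e} and Stokes' Theorem,
$$\epsilon\,\zeta(\eta)=\int_{\Sigma_b}\eta\wedge\dbar f
=-\int_{\Sigma_b}\nd(f\eta)=0\qquad\forall~\eta\in\E_b;$$
the boundary terms cancel because $f\eta$ has opposite residues on the two branches of each
node. This contradicts $|\zeta|=1$. Thus $p^*\gamma=0$ by Lemma~\ref{empty_lmm}.
\end{proof}

\subsection{The degree count}
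\label{count_subs}

Suppose that $(g,A)\neq(1,0)$ and \eqref{main_e} fails.
Take a vertex as in~\ref{star_it} and write $\gamma=e(E)\xi$ as in Proposition~\ref{div_prp}.
Both factors are nonzero.

Since $\xi\neq0$, we have $h\ge d+1$. By~\eqref{d0_e}, $(h,d)\neq(1,0)$. Thus $g\ge h\ge2$.
The Hodge bundle is then pulled back from~$\DM_{h,0}$, and $e(E)$ is the pull-back of
$$\be_h=e(\E^*\otimes TV)\in H^{2(n-1)h}\big(\DM_{h,0}\times V\big).$$
Since $\be_h\neq0$, we have $(n-1)h\le(3h-3)+(n-1)$, i.e.~$(n-4)(h-1)\le0$.
Thus $n\le4$, and so $(n-5)g(g-1)<0$. This proves the theorem under assumption~\ref{a_it}.

Suppose in addition that $\kappa=1$ and $A\neq0$.
Then $d,m\ge1$ by~\eqref{d0_e}, and $e(E)\,\xi\,(1\otimes\beta)$ is a nonzero class of top degree
on $\tM\times V$ for some $\beta\in H^*(V)$.
The factor~$\tM$ has complex dimension $3h-3+m$, of which $\xi$ accounts for at most $h-1-d$.
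Thus $\be_h$ has a nonzero K\"unneth component in $H^{2j}(\DM_{h,0})\otimes H^*(V)$ for some
$j\ge2h-2+d+m$. It follows that
$$2h\le j\le\min\big(3h-3,\,(n-1)h\big),$$
and so $h\ge3$ and $n\ge3$.
If $n=3$, then $j=2h$ and this component is
$$e(\E^*\oplus\E^*)\otimes1=\lambda_h^2\otimes1,\qquad\hbox{where}\quad\lambda_i=c_i(\E).$$
It vanishes by Mumford's relation $c(\E)c(\E^*)=1$ on~$\DM_{h,0}$
\cite[Section~5]{Mu}, a contradiction.
Thus $n=4$ and $g\ge3$. This proves the theorem under assumption~\ref{b_it}.\qed

\begin{rmk}\label{ext_rmk}
The argument also gives~\eqref{main_e} for a $(g,A)$-hollow~$V$, with $A\neq0$ and
any~$\kappa$, whenever $\be_h=0$ for $2\le h\le g$. If $n=3$, Mumford's relation yields
$$\be_h=-\lambda_h\lambda_{h-1}\otimes c_1(V)+\lambda_h\lambda_{h-2}\otimes c_1(V)^2.$$
In this dimension, the identity thus holds for $A\neq0$ in every genus if $c_1(V)$ is torsion.
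\end{rmk}

\begin{thebibliography}{99}

\bibitem{BP} M.~Boggi and M.~Pikaart,
{\it Galois covers of moduli of curves},
Compositio Math.~120 (2000), 171--191.

\bibitem{Du} C.-Y.~Du,
{\it On relative Gromov-Witten invariants of projective completions of vector bundles},
arXiv:1712.04121.

\bibitem{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta, and K.~Ono,
{\it Kuranishi structure, pseudo-holomorphic curve, and virtual fundamental chain: Part~1},
arXiv:1503.07631.

\bibitem{HLR} J.~Hu, T.-J.~Li, and Y.~Ruan,
{\it Birational cobordism invariance of uniruled symplectic manifolds},
Invent.~Math.~172 (2008), 231--275.

\bibitem{IPrel} E.~Ionel and T.~Parker,
{\it Relative Gromov-Witten invariants},
Ann.~of Math.~157 (2003), 45--96.

\bibitem{IPsum} E.~Ionel and T.~Parker,
{\it The symplectic sum formula for Gromov-Witten invariants},
Ann.~of Math.~159 (2004), 935--1025.

\bibitem{IPvfc} E.~Ionel and T.~Parker,
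{\it A natural Gromov-Witten virtual fundamental class},
arXiv:1302.3472.

\bibitem{KM} M.~Kontsevich and Yu.~Manin,
{\it Gromov-Witten classes, quantum cohomology, and enumerative geometry},
Comm.~Math.~Phys.~164 (1994), 525--562.

\bibitem{LO} H.-V.~L\^e and K.~Ono,
{\it Parameterized Gromov-Witten invariants and topology of symplectomorphism groups},
arXiv:0704.3899.

\bibitem{LY} S.~Lee and S.~Yun,
{\it Blow-up formulas of Gromov-Witten invariants and virtual cycles under positivity
conditions}, arXiv:2609.14553.

\bibitem{LR} A.-M.~Li and Y.~Ruan,
{\it Symplectic surgery and Gromov-Witten invariants of Calabi-Yau 3-folds},
Invent.~Math.~145 (2001), 151--218.

\bibitem{Li} J.~Li,
{\it A degeneration formula of GW-invariants},
J.~Differential Geom.~60 (2002), 199--293.

\bibitem{Lo} E.~Looijenga,
{\it Smooth Deligne-Mumford compactifications by means of Prym level structures},
J.~Algebraic Geom.~3 (1994), 283--293.

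\bibitem{MP} D.~Maulik and R.~Pandharipande,
{\it A topological view of Gromov-Witten theory},
Topology~45 (2006), 887--918.

\bibitem{Mu} D.~Mumford,
{\it Towards an enumerative geometry of the moduli space of curves},
in {\it Arithmetic and Geometry}, Vol.~II, Progr.~Math.~36, Birkh\"auser, 1983, 271--328.

\bibitem{Ruan} Y.~Ruan,
{\it Virtual neighborhoods and pseudo-holomorphic curves},
arXiv:alg-geom/9611021.

\bibitem{RT} Y.~Ruan and G.~Tian,
{\it Higher genus symplectic invariants and sigma models coupled with gravity},
Invent.~Math.~130 (1997), 455--516.

\bibitem{TZ} M.~F.~Tehrani and A.~Zinger,
{\it Absolute vs.~relative Gromov-Witten invariants},
arXiv:1405.2045.

\bibitem{TZsum} M.~F.~Tehrani and A.~Zinger,
{\it On symplectic sum formulas in Gromov-Witten theory},
arXiv:1404.1898.

\bibitem{Thom} R.~Thom,
{\it Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables},
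Comment.~Math.~Helv.~28 (1954), 17--86.

\end{thebibliography}

\end{document}
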